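# TWIST AT INFINITY AND PERIODIC ORBITS OF HAMILTONIAN MAPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time 1 map of a complete Hamiltonian system on $T^*\mathbb T^n$ has at least $n+1$ periodic orbits of a given type if its angular displacement has nonzero degree at infinity and does not decay at an integrable rate. It has at least $2^n$ when the type is prime and the orbits are nondegenerate. No convexity or growth condition is imposed, and the condition on the rate is sharp. The method also applies to superlinear Hamiltonians. Finally, we show that Arnold's condition of linked spheres gives $n+1$ fixed points in $\mathbb T^n\times B$ when $B$ is strictly convex, and may give none when $B$ is only convex.

## 1. Introduction

In [G92], Golé considered Hamiltonians on $T^*\mathbb T^n=\mathbb T^n\times\mathbb R^n$ with bounded Hessian and uniformly positive definite $H_{pp}$. He showed (Theorem 5.2 there) that the time 1 map has at least $n+1$ periodic orbits of each prime type $m,d$, and $2^n$ if they are nondegenerate.

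Here we drop both hypotheses. Let $(Q,P)$ be the image of $z=(q,p)$ under the $d$th iterate of the lifted time 1 map. Let $\Delta(z)=Q-q-m$, and let $S(z)$ be the action of the trajectory from $z$ to $(Q,P)$. Our main result is:

**Theorem 5.1** *Let $H$ be a $C^2$ Hamiltonian on $T^*\mathbb T^n\times[0,1]$ with complete flow, and let $m\in\mathbb Z^n$, $d\ge1$. Assume one of the following.*

*(I) The function $\eta(r)=\min_{|p|=r}|\Delta(q,p)|$ is positive for large $r$, $\int^\infty\eta(r)\,dr=\infty$, and $p\mapsto\Delta(q,p)$ has nonzero degree on large balls.*

*(II) $H\ge p\cdot m/d+\delta|p|-K$ for some $\delta,K>0$, and there is no sequence of points along which $|p|\to\infty$, $|p||\Delta|\to0$ and $S$ stays bounded.*

*Then the time 1 map has at least $n+1$ distinct periodic orbits of type $m,d$. If $m,d$ is prime and these orbits are all nondegenerate, there are at least $2^n$.*

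(An orbit has type $m,d$ if its points satisfy $(Q,P)=(q+m,p)$. We call $m,d$ prime if $\gcd(m_1,\dots,m_n,d)=1$, which is weaker than what [G92] asks.)

The rate in (I) cannot be improved. For $n\ge2$ and any positive, nonincreasing, integrable function $\eta_0$, there is a Hamiltonian map with degree one, with $|\Delta|\ge\eta_0(|p|)$ near infinity, and with no fixed point (Theorem 6.2).

If one keeps the bounded Hessian of [G92], convexity can be replaced by a degree condition on the average of $H$, or by superlinearity alone (Corollary 5.2).

Earlier results are of three kinds. Conley and Zehnder [CZ83], Felmer [Fe92] and Josellis [J94] prescribe quadratic or superquadratic behavior of $H$ at infinity. Abbondandolo and Figalli [AF07] treat, on any closed manifold, complete superlinear Hamiltonians with $p\cdot H_p-H\to+\infty$, in particular Tonelli ones. On the torus these satisfy (II). Fonda, Ureña and Gidoni [FU17], [FG17], [FU19] work on a bounded domain, at whose boundary $\Delta$ must avoid directions prescribed independently of $q$. Condition (I) prescribes no direction and allows any nonzero degree. See also Viterbo [Vi18] for invariant measures and periodic orbits of nonconvex systems obtained by homogenization.

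It is asked in [FU19] whether the degree alone suffices on a bounded domain. This is close to Arnold's original conjecture on linked spheres ([A65], see the introduction of [G94]), which Banyaga and Golé proved for symplectic twist maps ([G94], Theorem 3). We answer the question of [FU19] in the negative, even for an invariant convex domain (Theorem 6.3). For an invariant strictly convex domain, such as the round ball, we prove Arnold's bound $n+1$ (Theorem 7.1). In that setting we obtain the nondegenerate bound $2^n$ only for $n\le2$.

Section 2 contains definitions and examples. In Section 3 we set up a discrete variational problem, and in Section 4 we develop the Morse theory it needs. The bound $2^n$ rests there on a topological version of a recent argument of VandeBogert [Va26]. Theorem 5.1 is proved in Section 5, the counterexamples are built in Section 6, and Section 7 treats linked spheres.

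## 2. Twist at Infinity

Completeness means that every solution of $\dot q=H_p$, $\dot p=-H_q$ extends to $[0,1]$. We extend $H$ periodically in $t$; the possible jumps at integer times are harmless. Let $F$ be the time 1 map and $\tilde F$ its lift to $\mathbb R^{2n}$ given by the flow. Writing $\tilde F^d(q,p)=(Q,P)$, the functions

$$\Delta=Q-q-m,\qquad S=\int_0^d(p\cdot\dot q-H)\,dt$$

are defined on $T^*\mathbb T^n$, and $dS=P\,dQ-p\,dq$.

**Definition 2.1** An $m,d$**-point** is a solution of $\Delta=0$, $P=p$. Its $F$-orbit in $T^*\mathbb T^n$ is an **orbit of type** $m,d$. It is **nondegenerate** if $1$ is not an eigenvalue of $D\tilde F^d$ there.

All points of such an orbit are $m,d$-points with the same action.

**Examples 2.2**

1. Suppose $H_q=o(|p|)$ and $H_p=A(t)p+o(|p|)$, with $\bar A=\int_0^1A\,dt$ invertible. Then $\Delta=d\bar Ap+o(|p|)$, so (I) holds for all $m,d$.

2. For $H=\mathrm{Re}\,(p_1+ip_2)^k+V(q,t)$ on $T^*\mathbb T^2$, with $k\ge2$, condition (I) holds for all $m,d$, with degree $1-k$.

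3. Let $h(Q,p)$ be smooth and periodic in $Q$, with $\|\partial_Q\partial_ph\|\le\frac12$. The equations
$$Q-q=t\,\partial_ph(Q,p),\qquad P-p=-t\,\partial_Qh(Q,p),\qquad 0\le t\le1,\tag{2.1}$$
define a complete flow, with Hamiltonian $H(Q,P,t)=h(Q,p)$. Take
$$h=\epsilon\,\mathrm{Re}\big(e^{2\pi iQ_1}(p_1+ip_2)^3\big)/(1+|p|^2).$$
Then (I) holds for the type $0,1$, although for each large $p$ the vector $\Delta(q,p)$ points in every direction as $q$ varies.

Conditions (I) and (II) give compactness in the same way.

**Definition 2.3** An interval $[a,b]$ is a **window** if neither end is the action of an $m,d$-point, and there is a continuous $\eta:[r_0,\infty)\to(0,\infty)$ with infinite integral such that

$$|p|\ge r_0,\quad a\le S-p\cdot\Delta\le b\quad\Longrightarrow\quad|\Delta|\ge\eta(|p|).\tag{2.2}$$

**Lemma 2.4** *Under (I) or (II), every interval whose ends are not actions of $m,d$-points is a window.*

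*Proof.* This is clear under (I). Under (II) there are $r_0$ and $0<\epsilon\le1$ such that $|\Delta|\ge\epsilon/|p|$ whenever $|p|\ge r_0$ and $a-1\le S\le b+1$. Take $\eta(r)=\epsilon/r$. A point violating (2.2) would have $|p\cdot\Delta|<1$, hence $a-1\le S\le b+1$, a contradiction. ∎

## 3. The Variational Setting

We use the broken orbits of Chaperon [Ch84]. The Hamiltonian must first be truncated, and this may create periodic orbits of uncontrolled action. We keep them away with slowly increasing functions of the momentum, chosen before truncating.

Fix a window $[a,b]$ and an integer $l\ge1$. Under (I), set $\delta=1$. Let $\kappa(r)$ be the maximum of $|p(t)|$, $0\le t\le1$, over the solutions with $|p(0)|\le r$, and let $\kappa^d$ be its $d$th iterate. Since $\int\eta=\infty$, we can choose

$$r_0<r_1<s_1<\dots<r_l<s_l,\qquad r_{i+1}>\kappa^d(s_i),\tag{3.1}$$

and smooth nondecreasing functions $\beta_i$ such that

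$$\beta_i=0\text{ on }[0,r_i],\qquad\beta_i'<\min(\eta,\delta/2)\text{ on }[r_i,s_i],\qquad\beta_i=b-a+1\text{ on }[s_i,\infty).$$

Let $\hat H=\psi H+(1-\psi)\big(p\cdot m/d+\delta\sqrt{1+|p|^2}\big)$, where $\psi(p)\in[0,1]$ is smooth, has compact support, and equals 1 for $|p|\le\kappa^d(s_l)+1$. The first and second derivatives of $\hat H$ are bounded. Under (II), $\hat H$ has the same lower bound as $H$.

For large $N$, the flow map $(q,p)\mapsto(Q,P)$ of $\hat H$ from time $k/N$ to time $(k+1)/N$ is uniformly $C^1$ close to the identity. Thus $(Q,p)$ are global coordinates. If $S_k$ is the action of this arc, the function $h_k(Q,p)=p\cdot(Q-q)-S_k$ satisfies

$$\partial_ph_k=Q-q,\qquad\partial_Qh_k=p-P.$$

It is $C^2$, periodic in $Q$, and has bounded gradient. Its definition also gives, uniformly,

$$h_k(Q,p)=\int_{k/N}^{(k+1)/N}\hat H(Q,p,t)\,dt+O(N^{-2}).\tag{3.2}$$

Set $M=dN$, and take $N$ so large that the error in (3.2) is at most $1/M$.

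Let $Y\cong\mathbb R^{2nM}$ be the space of sequences $y=(q_k,p_k)_{k\in\mathbb Z}$ with $(q_{k+M},p_{k+M})=(q_k+m,p_k)$. Define

$$W(y)=\sum_{k=0}^{M-1}\big[\,p_k\cdot(q_{k+1}-q_k)-h_k(q_{k+1},p_k)\,\big].$$

This function is invariant under $\mathbb Z^n$, which translates all the $q_k$, and under the shift $\sigma$ of the indices by $N$.

The pair $(q_{k+1},p_k)$ determines an arc from a point $z_k=(q_k',p_k)$ to a point $(q_{k+1},p_{k+1}')$. So $y$ is a broken orbit, and the derivatives of $W$ measure its jumps:

$$J_k:=(\partial_{p_k}W,\ \partial_{q_k}W)=(q_k'-q_k,\ p_k'-p_k).$$

**Proposition 3.1** *The variables $(z_0,J_1,\dots,J_{M-1})$ are global $C^1$ coordinates on $Y$. Suppose that $J_1=\dots=J_{M-1}=0$ and that the trajectory of $z_0$ stays in $\{|p|\le\kappa^d(s_l)\}$ up to time $d$. Then*

$$q_0=q_0'+\Delta(z_0),\qquad J_0=\big(-\Delta(z_0),\,P(z_0)-p_0\big),\qquad W=S(z_0)-p_0\cdot\Delta(z_0).$$

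*In particular, $y$ is then a (nondegenerate) critical point exactly when $z_0$ is a (nondegenerate) $m,d$-point.*

*Proof.* The initial point and the jumps determine the arcs one after the other. Without jumps, $\tilde F^d(z_0)=(q_0+m,p_0')$. Finally, $W=\sum_k[S_k+p_k\cdot(q_k'-q_k)]$ by the definition of $h_k$. ∎

Put $\|y\|^2=\sum_{k=0}^{M-1}(|p_k|^2+|q_{k+1}-q_k|^2)$ and $\rho_\infty=\beta(\|y\|-r_\infty)$. Here $\beta$ is a fixed smooth function which vanishes on $(-\infty,0]$, tends to $+\infty$, and has $0\le\beta'\le1$.

**Definition 3.2** A **barrier** is a function
$$\rho=\rho_\infty+\sum_{i=1}^l\lambda_i\,\beta_i(|p_{j_iN}|),\qquad j_i\in\mathbb Z,\quad 0\le\lambda_i\le1,\quad\max_i\lambda_i=1.$$
Its **lens** is $\Lambda=\{a\le W\le b-\rho\}$. The simplest barrier is $\rho_0=\rho_\infty+\beta_1(|p_0|)$.

Because of $\rho_\infty$, each lens is compact modulo $\mathbb Z^n$.

Let $\nabla'$ be the gradient in the variables other than $q_0$. Up to bounded terms, the components of $\nabla'W$ are $q_{k+1}-q_k$ for $0\le k<M$, and $p_{k-1}-p_k$ for $0<k<M$. The gradients of the barriers are bounded independently of $r_\infty$. Hence, for every large enough $r_\infty$ and every barrier,

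$$|\nabla'W|>|\nabla\rho|\quad\text{if }\ \|y\|\ge r_\infty\ \text{ and }\ \min_j|p_{jN}|\le s_l.\tag{3.3}$$

**Lemma 3.3** *Let $0\le\lambda\le1$.*

*(a) For any barrier $\rho$, the critical points of $W+\lambda\rho$ in its lens are those given by the $m,d$-points of $F$ with action in $(a,b)$. All barriers vanish near them.*

*(b) Suppose that $a<S<b$ on $\{\Delta=0\}$. Then the zeros of $\nabla'(W+\lambda\rho_0)$ in the lens of $\rho_0$ are the points with $J_1=\dots=J_{M-1}=0$ and $\Delta(z_0)=0$. There $a<W<b$, and $\rho_0$ vanishes nearby.*

*Proof.* (a) In the lens $\rho\le b-a$, so $|p_{jN}|<s_l$ for some $j$. By (3.3), $\rho_\infty$ vanishes near a critical point. The broken orbit therefore jumps only at integer times, and only in $q$. Following it from time $j$, we see that it stays in $\{|p|\le\kappa^d(s_l)\}$, where $\hat H=H$.

The same estimate and (3.1) show that $|p_{j_iN}|\in[r_i,s_i]$ for at most one $i$. Suppose this happens for some $i$. Then the only possible jump in a period is at time $j_i$. Proposition 3.1, applied to $\sigma^{j_i}y$, gives a point with

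$$|p|\ge r_i,\qquad S-p\cdot\Delta=W\in[a,b],\qquad|\Delta|\le\beta_i'(|p|)<\eta(|p|).$$

This contradicts (2.2). So there is no jump, and $y$ is an orbit of type $m,d$ with action in $(a,b)$.

Conversely, such an orbit has $|p_{jN}|<r_0$ for all $j$ by (2.2), and $\|y\|<r_\infty$ by (3.3). Hence all barriers vanish near it, and it lies in each lens.

(b) In this lens $|p_0|<s_1$. By (3.3), a zero has its only jump at $k=0$, and $|\Delta(z_0)|\le\beta_1'(|p_0|)$. By (2.2), $|p_0|<r_0$, so $\Delta(z_0)=0$ and $W=S(z_0)$. The converse follows as in (a). ∎

## 4. Counting Critical Points in a Lens

Let $W$ and $\rho\ge0$ be $C^2$ functions of $(e,x)\in\mathbb R^k\times Z$, where $k\ge0$ and $Z$ is a Euclidean space. Suppose they are invariant under a discrete group which acts freely and properly, by translations on $\mathbb R^k$ and isometries on $Z$. Put

$$\Lambda=\{a\le W\le b-\rho\},\qquad X^-=\{W\le a\},\qquad X=X^-\cup\Lambda.$$

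We assume that $\Lambda$ is compact modulo the group, and that:

$(*)$ if $\partial_x(W+\lambda\rho)=0$ at a point of $\Lambda$ for some $\lambda\in[0,1]$, then $a<W<b$ there and $\rho$ vanishes nearby.

At a point of $\Lambda$ where $\partial_xW\ne0$, the segment from $\partial_xW$ to $\partial_x(W+\rho)$ misses the origin. So both covectors are negative on some vector. A partition of unity gives an invariant vector field $\xi$, tangent to $Z$, with $\xi W<0$ and $\xi(W+\rho)<0$ at all such points, and with $\xi=-\nabla_xW$ near the others.

The flow of $\xi$ leaves $\Lambda$ only through the face $W=a$, and it does so transversally. If $W$ does not depend on $e$, the usual deformation arguments of Morse theory ([MW89], Chapter 8) therefore apply to the sets $X^c=X\cap\{W\le c\}$, with $e$ as a parameter.

**Lemma 4.1** *The inclusion of the slice $e=0$ induces an isomorphism $H_*(X_0,X_0^-)\cong H_*(X,X^-)$.*

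*Proof.* By compactness there is $L$ such that, for every unit vector $u$, the field $(-u,L\xi)$ strictly decreases $W$ on the face $W=a$ of $\Lambda$, and $W+\rho$ on the face $W+\rho=b$. Move $(e,x)\in\Lambda$ along this field, with $u=e/|e|$, for time $|e|$, stopping if $W=a$ is reached. This deformation is continuous by transversality, and it retracts $X$ onto $X_0\cup X^-$. Excision applies because the flow of $\xi$ retracts a neighborhood of $X_0^-$ in $X_0$ onto $X_0^-$. ∎

Under (I), the quotient of $(X,X^-)$ by $\mathbb Z^n$ behaves like a bundle over $\mathbb T^n$. This bundle can be twisted, as in Example 2.2.3, so we cannot assume that its homology contains that of the torus. The next two lemmas use only that the fiber has finite dimensional, nonzero homology.

Let $R=\mathbb C[t_1^{\pm1},\dots,t_n^{\pm1}]$ be the group ring of $\mathbb Z^n$. Complexes are nonnegatively graded and consist of free $R$-modules. The first lemma is a form of the class inequality of [ABI07].

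**Lemma 4.2** *Let $0=C_0\subset\dots\subset C_r=C$ be a filtered complex whose successive quotients are free and have free homology. Suppose that a chain map $C'\to C$ is injective on homology, with $0<\dim_{\mathbb C}H_*(C')<\infty$. Then $r\ge n+1$.*

*Proof.* Let $j$ be the top degree of $H_*(C')$. The $t_s$ have a common eigenvector in $H_j(C')$, with eigenvalues $c_s$. Put $x_s=t_s-c_s$. For any complex $T$, let $T^{(s)}=T/(x_1,\dots,x_s)T$. The exact sequence

$$0\to T^{(s-1)}\xrightarrow{x_s}T^{(s-1)}\to T^{(s)}\to0$$

has a connecting map $\partial_s:H_{*+1}(T^{(s)})\to H_*(T^{(s-1)})$.

Take $T=C'$. By induction, $H_*(T^{(s)})$ vanishes above degree $j+s$, and $\partial_1\cdots\partial_s$ identifies $H_{j+s}(T^{(s)})$ with the common kernel of $x_1,\dots,x_s$ in $H_j(T)$. Hence $\partial_1\cdots\partial_n\ne0$ for $C'$, and by naturality also for $C$.

If $H_*(T)$ is free, induction gives instead $\partial_s=0$ and $H_*(T^{(s)})=H_*(T)/(x_1,\dots,x_s)$. So, for $C$, each $\partial_s$ sends classes coming from $C_i$ to classes coming from $C_{i-1}$. If $r\le n$, the composite would vanish. ∎

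**Lemma 4.3** *Let $\Gamma\cong\mathbb Z^n$ act on a pointed CW complex $A$, permuting freely the cells other than the base point, with $\nu$ orbits of such cells. If $0<\dim\tilde H_*(A;\mathbb F_2)<\infty$, then $\nu\ge2^n$.*

This is a case of Theorem A of [Va26]. The proof below transcribes the tensor square argument of that paper, which descends from [W17].

*Proof.* Let $\ell=\dim\tilde H_*(A;\mathbb F_2)$. Let $A_2$ be the quotient of $A\wedge A$ by $(x,x')\sim(gx,g^{-1}x')$, $g\in\Gamma$. Filtering by the orbits of cells of the first factor gives $\nu$ successive quotients, each an iterated suspension of $A$. So $\dim\tilde H_*(A_2;\mathbb F_2)\le\nu\ell$.

Exchanging the factors is an involution of $A_2$, whose fixed points are the classes $[x,gx]$. Since $[x,gx]=[hx,h^{-2}g\,hx]$, the fixed set is a wedge of $|\Gamma/2\Gamma|=2^n$ copies of $A$.

For an involution of a finite dimensional complex, the Smith inequality bounds the total mod 2 homology of the fixed set by that of the space, also relative to a fixed base point ([Br72], Chapter III). Thus $2^n\ell\le\nu\ell$. ∎

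## 5. Periodic Orbits for Hamiltonian Systems

**Theorem 5.1** *Under (I) or (II), $F$ has at least $n+1$ distinct orbits of type $m,d$. It has at least $2^n$ if $m,d$ is prime and they are all nondegenerate.*

*Proof.* We may assume that there are finitely many such orbits. Under (I) the set $\{\Delta=0\}$ is compact, and we choose a window with $a<S<b$ on it. Under (II) we choose a window with

$$a<-d\max_{q,t}H(q,0,t)-1,\qquad b>b_0:=dK+1+\delta d/2.$$

Let $(X,X^-)$ be the pair in $Y$ defined by the barrier $\rho_0$. The number $l$ is arbitrary until Step 4.

*Step 1: the homology under (I).* By Lemma 3.3(b), Lemma 4.1 applies with $e=q_0$. So $H_*(X,X^-)$ is the homology of the slice $q_0=0$. In this slice, perturb $W$ near its compact critical set to a Morse function. This shows that the homology is finite dimensional over any field. Its Euler characteristic is the sum of the local degrees of $\nabla'W$.

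Up to sign, this is the degree of $y\mapsto(q_0,\nabla'W)$ around its zeros in the lens. In the coordinates of Proposition 3.1 it reduces to the degree of $z\mapsto(q+\Delta(z),-\Delta(z))$. After a linear change in the target, that is $\pm\deg\Delta(0,\cdot)\ne0$. Thus, over any field,

$$0<\dim H_*(X,X^-)<\infty.\tag{5.1}$$

*Step 2: the homology under (II).* Put $u_k=p_k/\sqrt{1+|p_k|^2}$ if $N$ divides $k$, and $u_k=0$ otherwise. Let $\bar u$ be the mean of the $u_k$ over a period, so $|\bar u|\le1/N$. Define $\Sigma\subset Y$ by

$$q_{k+1}-q_k=m/M+\tfrac\delta2(\bar u-u_k)\quad\text{for all }k.$$

This set is invariant under $\mathbb Z^n$ and $\sigma$. It is parametrized by $q_0$ and $\mathbf p=(p_0,\dots,p_{M-1})$. Using (3.2), the lower bound on $\hat H$, and $p_{jN}\cdot u_{jN}\ge|p_{jN}|-1$, we get on $\Sigma$

$$W\le b_0-\frac{\delta}{2N}\sum_{k=0}^{M-1}|p_k|-\frac\delta2\sum_{j=0}^{d-1}|p_{jN}|.$$

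So $\Sigma\cap\{W\ge a\}$ is compact modulo $\mathbb Z^n$, and we take $r_\infty$ so large that $\rho_\infty$ vanishes on it. Since $\sum_i\beta_i(r)\le\delta r/2$, this set lies in the lens of every barrier. Also, (3.2) gives $W>a$ when $\mathbf p=0$.

Hence, with $\Sigma'=\Sigma\cap\{|\mathbf p|\ge r\}$ and $r$ large,

$$(\Sigma,\Sigma')\subset(X,X^-)\subset(Y,\{\mathbf p\ne0\}),\tag{5.2}$$

and the same holds for the pair defined by any barrier. The composite inclusion is a homotopy equivalence on both terms. So the one dimensional space $H_*(\Sigma,\Sigma')$ injects into $H_*(X,X^-)$.

*Step 3: $n+1$ orbits.* By Lemma 3.3(a), condition $(*)$ holds with $k=0$ and $Z=Y$. Let $r$ be the number of critical values of $W$ in the lens. Filter the singular complex $C=C_*(X,X^-;\mathbb C)$ by sets $X^c$ at regular values separating them.

The homology of each quotient is the direct sum of the critical groups at one level. As $\mathbb Z^n$ permutes the critical points freely, it is a free $R$-module. Apply Lemma 4.2, with $C'=C$ under (I) and $C'=C_*(\Sigma,\Sigma')$ under (II). We get $r\ge n+1$. Distinct actions belong to distinct orbits.

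*Step 4: $2^n$ orbits.* Let $\Gamma$ be the group of transformations of $Y$ generated by $\mathbb Z^n$ and $\sigma$. The shift adds $m/d$ to the mean of $q_k-km/M$, and $\sigma^d$ is the translation by $m$. As $m,d$ is prime, this identifies $\Gamma$ with the lattice $\mathbb Z^n+\mathbb Z\,m/d\subset\mathbb R^n$, and shows that it acts freely and properly. Distinct $\Gamma$-orbits of critical points in the lens give distinct orbits of $F$. Let $\nu$ be their number.

The barrier $\rho_0$ is not $\Gamma$-invariant, so we use a family of barriers. Choose smooth compactly supported functions $\psi_1,\dots,\psi_l:\mathbb R^n\to[0,1]$ such that:

- the $\Gamma$-translates of the support of each $\psi_i$ are pairwise disjoint;
- the translates of the sets $\{\psi_i=1\}$ together cover $\mathbb R^n$;
- $\psi_1(0)=1$, and $\psi_i=0$ on $\Gamma$ for $i>1$.

This choice, and so $l$, depends only on $m,d$. On $\mathbb R^n\times Y$ set

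$$\rho(e,y)=\rho_\infty(y)+\sum_{i=1}^l\sum_{g\in\Gamma}\psi_i(e+g)\,\beta_i\big(|p_0(gy)|\big).$$

Each $\rho(e,\cdot)$ is a barrier, and $\rho(0,\cdot)=\rho_0$. The function $\rho$ is invariant under the diagonal action of $\Gamma$, and under $\mathbb Z^n$ acting on $Y$ alone. Its lens is compact modulo the group these generate, and $(*)$ holds by Lemma 3.3(a). By Lemma 4.1, the resulting $\Gamma$-invariant pair $(\mathcal X,\mathcal X^-)$ has the homology of $(X,X^-)$.

We may smooth $W$ near its nondegenerate critical points without changing this pair or their number. Passing a critical point of index $\mu$ attaches $\mathbb R^n\times D^\mu$ along $\mathbb R^n\times\partial D^\mu$, which up to homotopy is one cell. So $\mathcal X$ is, equivariantly and up to homotopy, obtained from $\mathcal X^-$ by attaching $\nu$ free orbits of cells.

Under (I), collapse $\mathcal X^-$ to a point. Then (5.1) and Lemma 4.3 give $\nu\ge2^n$.

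Under (II), the inclusions (5.2) hold for each $e$. So the mod 2 homology of $(\mathbb R^n\times\Sigma,\mathbb R^n\times\Sigma')/\Gamma$ injects into that of $(\mathcal X,\mathcal X^-)/\Gamma$. The former has dimension $2^n$ by the Thom isomorphism. Again $\nu\ge2^n$. ∎

We now give conditions on $H$ which cover all types at once. Let $\bar H(p)$ be the average of $H$ over $q$ and $t$. Call $H$ superlinear if $H/|p|\to+\infty$ uniformly as $|p|\to\infty$.

**Corollary 5.2** *The conclusions of Theorem 5.1 hold for all $m,d$ in each of the following cases.*

*(a) The Hessians $\nabla^2H_t$ are uniformly bounded, and $\nabla\bar H:\mathbb R^n\to\mathbb R^n$ is proper of nonzero degree.*

*(b) The Hessians $\nabla^2H_t$ are uniformly bounded, and $H$ is superlinear.*

*(c) The flow is complete, $H$ is superlinear, and $p\cdot H_p-H\to+\infty$ as $|p|\to\infty$.*

Each of (a) and (b) contains the theorem of [G92]. Case (c) is the class of [AF07].

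*Proof.* Suppose the Hessians are bounded. Then the flow is complete. On each torus $p=\text{const}$, $H_q$ has mean zero and bounded derivative, so it is bounded. Thus $p(t)-p(0)=O(1)$ on $[0,d]$, and $H_p$ along a trajectory differs by $O(1)$ from its average over $q$ at $p(0)$. This gives

$$\Delta=d\,\nabla\bar H(p)-m+O(1),$$

so (a) implies (I).

In case (b), $H$ is bounded below with bounded Hessian, so $|H_p|^2\le\text{const}\cdot(H-\inf H)$. Therefore

$$S=p\cdot(\Delta+m)+\int_0^d\big[(p(t)-p)\cdot H_p-H\big]dt\le p\cdot(\Delta+m)-\frac12\int_0^dH\,dt+O(1).$$

This tends to $-\infty$ if $|p|\to\infty$ with $\Delta$ bounded, so (II) holds.

In case (c), completeness gives $\min_{[0,d]}|p(t)|\to\infty$ as $|p(0)|\to\infty$. Hence $S\to+\infty$, and (II) holds. ∎

## 6. Sharpness of the Twist Condition

In the last two sections $m=0$ and $d=1$. Here $n\ge2$, and $B$ is a smooth convex body which lies in the cylinder $p_2^2+\dots+p_n^2\le1/400$ and coincides with it for $|p_1|\le9$.

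**Lemma 6.1** *There is a smooth function $f$ on $\mathbb T^n\times B$ without critical points, such that $\partial_pf\ne0$ on $\mathbb T^n\times\partial B$ and $\partial_pf(q,\cdot)$ has degree 1. Moreover, $\partial_qf$ is parallel to the first axis and vanishes for $|p_1|\ge8$.*

*Proof.* Let

$$u(x)=2+\cos x,\qquad v(x)=x-\sin2x-\tfrac{16}3\sin^3x,\qquad w(x)=4\sin x-8\sin2x.$$

Then $v'=-1+4\sin^2x-16\sin^2x\cos x$, so $v'+wu'=-1$. The mean of $uv'$ is $2-16/8=0$, so $uv'$ has a periodic primitive $U$. Set

$$g(\theta,x,s)=U(x)+(\theta-v(x))(u(x)+s)+\tfrac12w(x)s^2.$$

This is unchanged when $2\pi$ is added to both $\theta$ and $x$. We compute

$$g_\theta=u+s,\qquad g_s=\theta-v+ws,\qquad g_x=-v's+(\theta-v)u'+\tfrac12w's^2.$$

Hence $g_x-u'g_s=s(1+\frac12w's)$. Since $|w'|\le20$, for $|s|\le1/20$ we have $g_x=g_s=0$ exactly when $s=0$ and $v(x)=\theta$. At these points

$$g_\theta=u>0,\qquad g_{xx}g_{ss}-g_{xs}^2=-v'u'w-v'^2=v'.\tag{6.1}$$

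Let $\psi:\mathbb R\to[0,1]$ be smooth, equal to 1 on $[-7,7]$ and to 0 outside $[-8,8]$. Define

$$f=\psi(p_1)\,g(2\pi q_1,\,2\pi q_1+p_1,\,p_2)-(1-\psi(p_1))\,p_1p_2+\tfrac12\sum_{j\ge3}p_j^2.$$

On $\mathbb T^n\times B$ we have $|\partial_{p_2}f+p_1|\le1+\frac{16}3+\frac{12}{20}<7$. So the zeros of $\partial_pf$ have $|p_1|<7$, and they are given by

$$p_2=\dots=p_n=0,\qquad v(2\pi q_1+p_1)=2\pi q_1.$$

They are interior points, and there $\partial_{q_1}f=2\pi u>0$. By (6.1), for a regular value $\theta=2\pi q_1$ of $v$ the degree is $\sum_{v(x)=\theta}\operatorname{sign}v'(x)=1$. ∎

**Theorem 6.2** *Let $n\ge2$, and let $\eta_0$ be positive, nonincreasing and integrable on $[0,\infty)$. There is a smooth Hamiltonian with bounded derivatives whose time 1 map has no fixed point, although $|\Delta|\ge\eta_0(|p|)$ for large $|p|$ and $\Delta$ has degree 1.*

*Proof.* Transport $f$ to the closed unit ball by an orientation preserving diffeomorphism. Then $|\partial_pf|\ge c>0$ near the unit sphere.

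Choose a smooth, positive, nonincreasing $\eta_1$, constant near 0 and with bounded derivatives, such that $\int_0^\infty\eta_1=1$ and $\eta_1/\eta_0\to\infty$. Since $r\eta_0(r)\to0$, one can smooth and normalize $\sum_j\eta_0(\max(r,a_j))$, with $a_j\to\infty$ fast enough.

Put $\gamma(r)=\int_0^r\eta_1$ and $G(p)=\gamma(|p|)\,p/|p|$. This is a diffeomorphism of $\mathbb R^n$ onto the open unit ball, with bounded derivatives. The symmetric matrix $DG$ has eigenvalues $\eta_1(r)$ and $\gamma(r)/r\ge\eta_1(r)$, where $r=|p|$.

Apply (2.1) to $h(Q,p)=\epsilon f(Q,G(p))$, with $\epsilon$ small. The lifted time 1 map has no fixed point, because $h$ has no critical point. It moves points by less than 1, so $F$ has no fixed point either. Finally, $\Delta=\partial_ph(Q,p)$ has degree 1, and $|\Delta|\ge\epsilon c\,\eta_1(|p|)\ge\eta_0(|p|)$ for large $|p|$. ∎

Let $D\subset\mathbb R^n$ be a smooth convex body, and let $F$ preserve $\mathbb T^n\times\partial D$. The spheres $\{q\}\times\partial D$ **link with their images** in $\mathbb R^n\times\partial D$ if $\Delta\ne0$ on them and $\Delta(q,\cdot)$ has nonzero degree on $D$.

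**Theorem 6.3** *For $n\ge2$ there are autonomous Hamiltonian maps of $\mathbb T^n\times B$ onto itself, arbitrarily $C^\infty$ close to the identity, whose boundary spheres link with their images with degree 1, and which have no fixed point.*

*Proof.* By the last assertion of Lemma 6.1, the Hamiltonian field $(\partial_pf,-\partial_qf)$ is tangent to the boundary. It never vanishes. Its time $\epsilon$ map displaces points by $\epsilon(\partial_pf,-\partial_qf)+O(\epsilon^2)$, and so has the stated properties for small $\epsilon>0$. ∎

## 7. Linked Spheres and Strictly Convex Domains

The last example uses the straight sides of $B$. For a strictly convex body the answer is different.

**Theorem 7.1** *Let $D\subset\mathbb R^n$ be a strictly convex body with smooth boundary. Let $F$ be the time 1 map of a smooth compactly supported Hamiltonian. Suppose that $F$ preserves $\mathbb T^n\times\partial D$ and that the boundary spheres link with their images. Then $F$ has at least $n+1$ fixed points in $\mathbb T^n\times D$.*

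The boundary now contributes critical levels, which may lie between those of the fixed points. We need a version of Lemma 4.2 that allows for them.

Let $\mathcal O$ be the localization of $R$ at a maximal ideal $\mathfrak m=(x_1,\dots,x_n)$, where $x_s=t_s-c_s$. For a complex with finite dimensional homology, $\chi$ denotes the alternating sum of the dimensions of its homology over $\mathbb C$.

**Lemma 7.2** *Let $C=G_1\oplus\dots\oplus G_r$ be a free complex of finite rank over $\mathcal O$, with block upper triangular differential. Let $E$ be a set of at most $n$ indices whose diagonal blocks are zero. Suppose that $C$, and the $G_i$ with $i\notin E$, have finite dimensional homology. Then $\chi(C)=\sum_{i\notin E}\chi(G_i)$.*

*Proof.* We compute $\chi$ as a trace of Atiyah classes, as in [AL89]. For any complex $T$ there is a long exact sequence

$$\cdots\to H_{\mathfrak m}(T)\to H(T)\to\check H(T)\to\cdots.$$

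Here $H_{\mathfrak m}$ is local hypercohomology, and $\check H$ is the Čech hypercohomology for the sets $\{x_s\ne0\}$. The latter vanishes if $H(T)$ is finite dimensional.

Let $T$ be free of finite rank, with a basis. Let $\alpha_s$ be the derivative in $x_s$ of the matrix of its differential. These are cocycles of degree 1 in $\operatorname{End}T$. Put $\alpha(T)=\alpha_1\cdots\alpha_n$. If $H(T)$ is finite dimensional, so is $H(\operatorname{End}T)$, and the class of $\alpha(T)$ lifts uniquely to $H^n_{\mathfrak m}(\operatorname{End}T)$. Let $\tau(T)\in H^n_{\mathfrak m}(\mathcal O)$ be the supertrace of this lift. We claim that

$$\tau(C)=\sum_{i\notin E}\tau(G_i).\tag{7.1}$$

Let $\mathcal J\subset\operatorname{End}C$ consist of the upper triangular endomorphisms whose diagonal blocks indexed by $E$ vanish. Let $\mathcal N\subset\mathcal J$ consist of those whose $(i,j)$ block vanishes unless $[i,j]$ contains at least two elements of $E$. Both are subcomplexes closed under products. A nonzero product of $n$ elements of $\mathcal N$ would require $n+1$ elements of $E$, so $\mathcal N^n=0$.

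The quotient $\mathcal J/\mathcal N$ is filtered by complexes $\operatorname{Hom}(G_j,G_i)$ with $i\notin E$ or $j\notin E$. These have finite dimensional homology, so $\check H(\mathcal N)\to\check H(\mathcal J)$ is an isomorphism. Therefore all cup products of $n$ classes in $\check H(\mathcal J)$ vanish.

Each $\alpha_s$ lies in $\mathcal J$, so $\alpha(C)$ lifts to $H^n_{\mathfrak m}(\mathcal J)$. The supertrace on $\mathcal J$ factors both through $\operatorname{End}C$ and through $\bigoplus_{i\notin E}\operatorname{End}G_i$. Evaluating it on this lift in the two ways gives (7.1).

Clearly $\tau$ vanishes on acyclic complexes. Applying (7.1) with $E=\emptyset$ to mapping cones, we see that $\tau$ is invariant under quasi-isomorphisms and additive on exact triangles. Complexes with finite dimensional homology are built by shifts and cones from the Koszul resolution $\mathcal K$ of $\mathbb C$. So $\tau(T)=\chi(T)\,\tau(\mathcal K)$, and it remains to show that $\tau(\mathcal K)\ne0$.

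For $\mathcal K$, the $\alpha_s$ are the contractions of the exterior algebra. Their product is nonzero modulo $\mathfrak m$, so it is not a coboundary. Local duality ([H66], Chapter V) says that $H^n_{\mathfrak m}(T)\cong\operatorname{Hom}(H^0(T^*),H^n_{\mathfrak m}(\mathcal O))$ for $T$ free of finite rank. The complex $\operatorname{End}\mathcal K$ is self-dual through the supertrace, and its $H^0$ is generated by the identity. So the supertrace is injective on $H^n_{\mathfrak m}(\operatorname{End}\mathcal K)$. ∎

*Proof of Theorem 7.1.* The characteristics of $\mathbb T^n\times\partial D$ are the lines in the tori $\mathbb T^n\times\{p\}$ parallel to the normal of $\partial D$ at $p$, and $F$ permutes them. By strict convexity, this normal has rationally independent components for a dense set of $p$. For these $p$ the lines are dense in their torus, so $F$ maps it onto a torus $\mathbb T^n\times\{p'\}$. Since $F$ is homotopic to the identity and preserves the periods of $p\,dq$, we have $p'=p$. By continuity, every boundary torus is invariant.

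Suppose that $F$ has at most $n$ fixed points in $\mathbb T^n\times D$. Form $W$ as in Section 3, with $\hat H=H$, so that Proposition 3.1 holds without restriction on the trajectory. Restrict $W$ to the manifold with boundary $Y_D=\{p_0\in D\}$. Let $\zeta$ denote the variables other than $q_0,p_0$, so that $\partial_\zeta W=(J_1,\dots,J_{M-1})$.

For $p_0\in\partial D$, the map $q\mapsto Q(q,p_0)$ is a diffeomorphism. By Proposition 3.1, $W(q_0,p_0,\cdot)$ then has exactly one critical point, which is nondegenerate. There $\partial_{q_0}W=P-p_0=0$, so the critical value is a function $\varphi(p_0)$ on $\partial D$.

Add to $W$ a $C^1$ small function of $p_0$, supported near $\partial D$, so that $\varphi$ becomes a Morse function whose critical values differ from those of $W$ in the interior. Since $\Delta\ne0$ near the boundary, this does not change the zeros of $\nabla'W$.

Each critical point of $\varphi$ now gives a nondegenerate critical manifold of $W|_{\partial Y_D}$, which is a graph over $q_0\in\mathbb R^n$. Along it the normal derivative of $W$ does not vanish. By Morse theory on manifolds with boundary, it contributes nothing to the homology of sublevel sets if $W$ decreases inward. If $W$ increases inward, it contributes one copy of $\mathbb C$, in the degree of its index. Let $\mu_1,\dots,\mu_k$ be the indices of the contributing manifolds.

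The set $\{\partial_\zeta W=0\}$ in $Y_D$ is compact modulo $\mathbb Z^n$, and $|\partial_\zeta W|\to\infty$ with $\|y\|$. Form $(X,X^-)$ in $Y_D$ with $\rho=\rho_\infty$ and with $-a$, $b$, $r_\infty$ large. Near the two faces of the lens, the field $\xi$ can be taken in the $\zeta$ directions, which are tangent to $\partial Y_D$. So Morse theory and the proof of Lemma 4.1 still apply, and $C=C_*(X,X^-;\mathbb C)$ has the finite dimensional homology of the slice $q_0=0$.

In that slice, the boundary critical points are the intersections with the above manifolds, with the same indices. The interior ones are counted as in Step 1 of Section 5. Hence

$$\chi(C)=\pm\deg\Delta+\sum_i(-1)^{\mu_i}.\tag{7.2}$$

Now filter $C$ by the levels of $W$. There are at most $n$ interior critical levels. Each has homology which is free of finite rank over $R$, since critical groups of isolated critical points are finite dimensional ([MW89], Chapter 8). The boundary levels have finite dimensional homology, with total Euler characteristic $\sum_i(-1)^{\mu_i}$.

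After localizing at a maximal ideal, replace each quotient of the filtration by a homotopy equivalent free complex of finite rank, with zero differential for the interior levels. Then $C$ is homotopy equivalent to an iterated cone of these complexes, to which Lemma 7.2 applies. Summing over the maximal ideals gives $\chi(C)=\sum_i(-1)^{\mu_i}$. By (7.2), $\deg\Delta=0$, a contradiction. ∎

**Remark 7.3** If the fixed points are nondegenerate, taking ranks over $R$ in this filtration shows that the number of those of type $0,1$ is even. So there are at least $2^n$ when $n\le2$. We do not know whether this bound holds in Theorem 7.1 for $n\ge3$.
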